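\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\def\Dt{\partial_t}
\def\Nx{\nabla_x}
\def\Dx{\Delta_x}
\def\divv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\eb{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Cal{\mathcal}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Blow-up for the critical Brinkman-Forchheimer equation]{Finite time blow-up for the non-autonomous Navier-Stokes-Brinkman-Forchheimer equation with a critical nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that smooth solutions of the 3D Navier-Stokes-Brinkman-Forchheimer equations can blow up in finite time when the Forchheimer nonlinearity has the critical cubic growth and is allowed to depend on time. The nonlinearity is smooth, time-periodic, independent of the spatial variable and strictly monotone. In the whole space the singularity forms without external forces. In a bounded domain with Dirichlet boundary conditions it forms under square integrable forces. The proof is not computer-assisted.
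\end{abstract}

\subjclass[2020]{35Q35, 35B44, 76D03, 76S05}
\keywords{Brinkman-Forchheimer equation, critical damping, blow-up, averaging, energy cascade}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}
We study the Navier-Stokes-Brinkman-Forchheimer system
\begin{equation}\label{0.BF}
\begin{cases}
\Dt u+(u,\Nx)u+\Nx p+f(t,u)=\Dx u+g(t),\\
\divv u=0,\ \ u\big|_{t=0}=u_0,
\end{cases}
\end{equation}
posed either in $\Omega=\R^3$ or in a bounded smooth domain $\Omega\subset\R^3$ with $u|_{\partial\Omega}=0$. The drag $f$ satisfies, uniformly in time,
\begin{equation}\label{0.f}
f(t,0)=0,\ \ f'_u(t,u)\ge\kappa|u|^{r-1},\ \ |f'_u(t,u)|\le C(1+|u|^{r-1}),
\end{equation}
where $\kappa>0$, $r>1$, and the lower bound is meant in the sense of quadratic forms. The model example is $f=\kappa|u|^{r-1}u$. Nonlinearities which depend on time are customary in the theory of non-autonomous attractors, see \cite{CV}.

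A strong enough drag prevents singularities. In the whole space with $g=0$, testing \eqref{0.BF} with $-\Dx u$ gives
\begin{equation}\label{0.ens}
\frac12\frac d{dt}\|\Nx u\|_{L^2}^2\le\int\Big(\frac14|u|^2-\kappa|u|^{r-1}\Big)|\Nx u|^2\,dx.
\end{equation}
So solutions stay smooth if $r>3$, or if $r=3$ and $\kappa\ge\frac14$, see \cite{CJ,HR,GM}. This argument needs neither a gradient structure of $f$ nor any control of its dependence on time. Dirichlet boundary conditions are harder. For $r>3$ they were treated by Kalantarov and Zelik \cite{KZ}, and then by Stone and Zelik \cite{SZ} for gradient nonlinearities $f(u)$ and forces $g\in L^2_{loc}(\R,L^2(\Omega))$.

The paper \cite{SZ} points to the global well-posedness of strong solutions for $r=3$ as an open problem. At this exponent the drag has the same scaling as the other terms of the equation. The question is whether the restriction on $\kappa$ is only a defect of estimate \eqref{0.ens}.

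The recent constructions for the undamped equations do not at present answer it. The singularity under smooth forcing found by OpenAI \cite{OA}, see also Lei and Ren \cite{LR}, has velocities much larger than $(T-t)^{-1/2}$, so a cubic drag is not a perturbation of it. Alp\"oge and Buckmaster have announced a computer-assisted, discretely self-similar singularity without forcing. According to \cite{NGS}, its numerical certificate has not yet been released. Such a solution might persist under a weak cubic drag, but we neither use nor prove this.

We show that, in the class \eqref{0.f}, some restriction on $\kappa$ is necessary.

\begin{theorem}\label{Th0.main}
There are $\kappa_0>0$ and $C>0$ with the following property. Let $0<\kappa\le\kappa_0$, and let $\Omega$ be $\R^3$ or a bounded smooth domain. Then there exist a nonlinearity $f\in C^\infty(\R\times\R^3,\R^3)$, which is $1$-periodic in time and satisfies
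\begin{equation}\label{0.f3}
f(t,0)=0,\ \ f'_u(t,u)\ge\kappa|u|^2,\ \ |f'_u(t,u)|\le C|u|^2,
\end{equation}
a divergence free $u_0\in C_0^\infty(\Omega)$ and a force $g$ such that problem \eqref{0.BF} has a smooth solution on an interval $[0,T_*)$, $T_*<1$, with
$$
\lim_{t\to T_*}\|\Nx u(t)\|_{L^2(\Omega)}=\infty.
$$
If $\Omega=\R^3$, then $g=0$. If $\Omega$ is bounded, then $g\in L^2(\R,L^2(\Omega))$ and $u$ is supported in a fixed compact subset of $\Omega$.
\end{theorem}

Together with \eqref{0.ens}, this gives the following picture in the whole space. Global regularity holds for every nonlinearity of class \eqref{0.f} if $r>3$, whereas for $r=3$ it holds for large $\kappa$ and fails for small $\kappa$. To our knowledge, this is the first example of blow-up for \eqref{0.BF} with $r=3$.

Our nonlinearity is the sum of a convex friction and a Coriolis term:
\begin{equation}\label{0.form}
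f(t,u)=\nabla_uF(t,u)+\mathbf a(t,|u|)\times u,\qquad F(t,\cdot)\text{ is convex}.
\end{equation}
It is built together with the solution, and its dependence on time becomes faster as $|u|$ grows. We use both this dependence and the Coriolis term in an essential way. Thus the theorem does \emph{not} decide the case of autonomous or gradient nonlinearities, in particular $f=\kappa|u|^2u$. It shows that a proof of regularity in those cases would have to use more than the bounds \eqref{0.f}.

The growth of $\|\Nx u\|_{L^2}$ is produced entirely by the inertial term, since a monotone drag can only reduce this norm. The role of the drag is to select the nonlinear interactions. A Coriolis term rotates every Fourier mode without changing its energy. By switching it rapidly, we average the inertial term and keep only the interactions which satisfy a prescribed resonance condition. In this way a thin shear layer, the \emph{pump}, amplifies a perpendicular layer which is $\lambda$ times smaller, while the self-interaction of both layers is suppressed. The seed of the small layer is created by the drag, at the point where the velocity of the pump is largest.

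The small layer needs only the fraction $1/\lambda$ of the energy to become a rescaled copy of the pump. At that moment the pump is removed by friction and the cycle starts again. Velocities grow like inverse lengths, so all rates of friction and rotation are $O(|u|^2)$, which is what $r=3$ allows.

Several ingredients come from earlier work. Helical modes and the averaging of fast rotation are classical \cite{Wa,BMN}. Tao \cite{Tao} obtained blow-up by replacing the inertial term with a designed average, and he also discusses models with externally switched interactions. Here the inertial term is kept, and the average is produced by a local dissipative term. The amplification of waves by the strain of a larger flow goes back to \cite{CC} and drives the cascade of \cite{CM}. Cascades which start from small seeds appear in \cite{Pal,OA}, where the seeds are maintained or supplied by a force.

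In \S\ref{s1} we derive the averaged equation. \S\ref{s2} is the core of the proof and describes one cycle. In \S\ref{s3} we make the drag cubic and iterate the cycle, which proves the theorem in $\R^3$. Bounded domains are treated in \S\ref{s4}.

\section{The averaged equation}\label{s1}
In this section we show that a rapidly switching linear term replaces the inertial term by an average over Coriolis rotations. Until \S\ref{s4} we take $\Omega=\R^3$ and $g=0$. We also put a viscosity $\nu>0$ in front of the Laplacian, which will be removed later by scaling.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product in $L^2$. Further, $\Cal H$ is the space of real divergence free fields in $L^2$, $\Pi$ is the Leray projector and $H^\infty=\cap_kH^k$. We set
$$
\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx,\ \ \bar\xi=\frac\xi{|\xi|},\ \ \xi'=(\xi_2,\xi_3),\ \ [u]=\int(1+|\xi|)|\hat u|\,d\xi,
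$$
so that $[u]\le C\|u\|_{H^3}$. Fourier multipliers are identified with their symbols. In particular, $1_{\Cal B}$ is the sharp cut-off to a set $\Cal B$ of frequencies.

\begin{definition}\label{Def1}
A \emph{control} on $[0,T]$ is a function
$$
f_0(t,u)=A(t)u+\beta(t)\psi(u_3)e_3.
$$
Here the matrix $A$ and the scalar $\beta\ge0$ are smooth and vanish near $t=0$ and $t=T$, and $A+A^*\ge0$. The function $\psi$ is smooth, satisfies $0\le\psi'\le1$ and vanishes on $(-\infty,\theta]$ for some $\theta>0$. The control is \emph{linear} if $\beta=0$.

A smooth function $P:[0,T]\to\Cal H\cap H^\infty$ is an \emph{$\eb$-trajectory} of $f_0$ if
$$
\Dt P+\Pi\big((P,\Nx)P+f_0(t,P)\big)=\nu\Dx P+\Cal F,
$$
where $\|\Cal F\|_{L^1(0,T;H^{-3})}\le\eb$ and $\int_s^t(\Cal F,P)\le\eb$ for all $0\le s\le t\le T$.
\end{definition}
The conditions on $\Cal F$ are inherited by subintervals. They imply that $\|P(t)\|^2\le\|P(0)\|^2+2\eb$.

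For a unit vector $n$, let
$$
E_nh=\tfrac12\big(h-(n\cdot h)n+in\times h\big)
$$
be the orthogonal projector in $\mathbb C^3$ onto the line $\{h:\,in\times h=h\}$. Throughout, the dot product is bilinear. For $u\in\Cal H$ we have $\hat u=E_{\bar\xi}\hat u+E_{-\bar\xi}\hat u$. So every frequency carries two \emph{modes}, with directions $n=\pm\bar\xi$ and amplitudes $E_n\hat u(\xi)$. If $\xi=\ell n$, then curl acts on the mode as multiplication by $\ell$. For unit amplitudes $h,h'$ with directions $n,n'$, a computation in a suitable basis gives
\begin{equation}\label{1.hh}
|h\cdot h'|=\tfrac14|n-n'|^2,\qquad|h\times h'|\le C|n-n'|.
\end{equation}

For $\omega\in\R^3$, let $R_\omega$ be the exponential of the operator $u\mapsto\Pi(\omega\times u)$ in $\Cal H$. It rotates the plane $\xi^\perp$ through the angle $\omega\cdot\bar\xi$ and multiplies a mode by $e^{-i\omega\cdot n}$. For a finitely supported probability measure $\mu$ on $\R^3$, put
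$$
b_\omega(u,v,w)=\big((R_\omega u,\Nx)R_\omega v,R_\omega w\big),\qquad b_\mu=\int b_\omega\,d\mu(\omega).
$$
Then $b_\mu(u,v,w)=-b_\mu(u,w,v)$. With $\hat\mu(\zeta)=\int e^{-i\omega\cdot\zeta}d\mu(\omega)$, we have
\begin{equation}\label{1.b}
b_\mu(u,v,w)=(2\pi)^{-6}\sum\int\hat\mu(\zeta)\,(i\ell_2n_2\cdot h_1)(h_2\cdot h_3),\quad\zeta=n_1+n_2+n_3.
\end{equation}
The sum and the integral run over all \emph{triads}, that is, triples of modes with $\sum\ell_jn_j=0$, and $h_1,h_2,h_3$ are the amplitudes of $u,v,w$.

By the rotational form of the inertial term, the kernel of $b_\mu(u,v,w)+b_\mu(v,u,w)$ is $\hat\mu(\zeta)(\ell_1-\ell_2)(h_1\times h_2)\cdot h_3$. We denote by $\mathsf c$ the modulus of $(\ell_1-\ell_2)(h_1\times h_2)\cdot h_3$ for unit amplitudes. Integrals over triads will always be estimated by Young's inequality, with one Fourier transform in $L^1$ and two in $L^2$.

The resonances will be prescribed by the lattice $\Gamma$ generated by $2e_1$, $e_1+2e_2$ and $4e_3$. Its points of length less than $7/2$ are $0$, $\pm2e_1$ and $\pm e_1\pm2e_2$.

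\begin{lemma}\label{Lem1.tr}
Let $\vartheta>0$ be small. Every triad has the following properties.

1) $\mathsf c\le2|\ell_3|$.

2) If $|\zeta|\le\vartheta$, then $n_i\cdot n_j=-\frac12+O(\vartheta)$ for $i\ne j$, and $\mathsf c\le C\vartheta|\ell_3|$.

3) Suppose that $\dist(\zeta,\Gamma\setminus\{0\})\le\vartheta$ and that a mode $(\ell,n)$ of the triad satisfies $|n-se_2|\le\vartheta$ with $s=\pm1$. Then a second mode has direction $se_2+O(\vartheta)$. The remaining mode has direction $\pm e_1+O(\vartheta)$, and its frequency has length at most $C\vartheta|\ell|$. Moreover, $\mathsf c\le C\vartheta|\ell|$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{1.b}, because $\ell_2n_2\cdot h_1=-\ell_3n_3\cdot h_1$.

In the second case, $|n_i+n_j|=1+O(\vartheta)$, which gives the angles. The identity
$$
(\ell_1-\ell_3)n_1+(\ell_2-\ell_3)n_2=-\ell_3\zeta
$$
then shows that $|\ell_1-\ell_2|\le C\vartheta|\ell_3|$.

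In the third case, let $s=1$ and denote the other directions by $n'$ and $n''$. The only nonzero points of $\Gamma$ within distance $2+2\vartheta$ of $e_2$ are $2e_2\pm e_1$. Hence $n'+n''=e_2\pm e_1+O(\vartheta)$ and $n'\cdot n''=O(\vartheta)$. The plane spanned by $n'$ and $n''$ contains $n$ and $n'+n''$, so its normal is $\pm e_3+O(\vartheta)$. The vector $n'-n''$ lies in this plane, is orthogonal to $n'+n''$ and has length $\sqrt2+O(\vartheta)$. Therefore, after relabelling, $n'=e_2+O(\vartheta)$ and $n''=\pm e_1+O(\vartheta)$. The first two components of $\ell n+\ell'n'+\ell''n''=0$ give $|\ell'|\le C|\ell|$ and $|\ell''|\le C\vartheta|\ell|$. The bound for $\mathsf c$ follows from \eqref{1.hh}, applied to the two modes with directions close to $e_2$.
\end{proof}

By a \emph{damping} we mean a finite sum $D=\sum_jR_{-\omega_j}\Pi S_jR_{\omega_j}$ with constant symmetric matrices $S_j\ge0$. It is a bounded nonnegative multiplier on $\Cal H$. The next proposition says that the averaged equation with any $\mu$ and $D$ can be imitated by a control.

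\begin{proposition}\label{Prop1.av}
Let $\mu$, $D$, $0<T_1\le T_2$, $M_0$ and $\eb>0$ be given. Then there are $\eb_0>0$ and, for each $T\in[T_1,T_2]$, a linear control on $[0,T]$, with $A$ bounded uniformly in $T$, such that the following holds.

1) The solution operator of $\Dt y+\Pi A(t)y=0$ over $[0,T]$ is a multiplier whose symbol differs from $e^{-TD}$ by at most $\eb$.

2) For every $\eb_0$-trajectory $P$ with $\|P(0)\|\le M_0$, there is a smooth function $z$ with values in $\Cal H$, equal to $P$ at $t=0$ and $t=T$, such that
\begin{equation}\label{1.E}
\tfrac12\|z\|^2\big|_s^t+\int_s^t\big(\nu\|\Nx z\|^2+(Dz,z)\big)\le\eb
\end{equation}
and
\begin{multline}\label{1.W}
\Big|(z,\phi)\big|_s^t+\int_s^t\big(b_\mu(z,z,\phi)+(z,D\phi-\nu\Dx\phi-\Dt\phi)\big)\Big|\\\le\eb\|\phi\|_{C^1([0,T],H^3)}
\end{multline}
for all $0\le s\le t\le T$ and all divergence free $\phi$.
\end{proposition}
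\begin{proof}
Fix a small $\eb_1>0$. We choose a vector $\omega_0$ and a symmetric matrix $S_0\ge0$, both smooth $1$-periodic functions which vanish near $0$, with two properties. First, the distribution $\mu'$ of $\omega_0$ over a period is $\eb_1$-close to $\mu$ in total variation. Second, the mean of $D_0:=R_{-\omega_0}\Pi S_0R_{\omega_0}$ equals $D$. For the latter, we let $\omega_0$ rest at each $\omega_j$ for a short time, during which $S_0$ is a multiple of $S_j$ with integral $S_j$, and we put $S_0=0$ otherwise.

For a large integer $J$, set $\tau=T/J$, $\omega(t)=\omega_0(t/\tau)$ and
$$
A(t)u=-\omega'(t)\times u+S_0(t/\tau)u.
$$
The substitution $y=R_{\omega(t)}z$ turns the linear equation into $\Dt z+D_0(t/\tau)z=0$. Its solution operator over one period is $1-\tau D+O(\tau^2)$, uniformly in $\xi$. This proves 1).

The function $z=R_{-\omega(t)}P$ satisfies
\begin{equation}\label{1.z}
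(\Dt z-\nu\Dx z+D_0(t/\tau)z,\phi)+b_{\omega(t)}(z,z,\phi)=(\Cal F,R_{\omega(t)}\phi).
\end{equation}
Hence it is bounded in $L^\infty(L^2)\cap L^2(H^1)$, and $\|z(t)-z(s)\|_{H^{-3}}\le C|t-s|+\eb_0$, with constants independent of $J$. Let $z_\tau$ be obtained by averaging $z$ over each period. Interpolation between $H^{-3}$ and $H^1$ gives
$$
\|z-z_\tau\|_{L^2(0,T;L^2)}\le C(\tau+\eb_0)^{1/4}.
$$
Now integrate \eqref{1.z}, and the same identity with $\phi=z$, over $[s,t]$. We have $|b_\omega(z,\tilde z,\phi)|\le C\|z\|\|\tilde z\|\|\phi\|_{H^3}$. So, in the terms with oscillating coefficients, we may replace $z$ and $\phi$ by their averages, with errors $O((\tau+\eb_0)^{1/4})$. The same is true for dropping the incomplete periods. On each complete period the coefficients then average to $b_{\mu'}$ and $D$. Replacing $\mu'$ by $\mu$ costs $O(\eb_1)$. It remains to choose first $\eb_1$, and then $J$ and $\eb_0$.
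\end{proof}

In particular, the inertial term can be switched off.

\begin{corollary}\label{Cor1.lin}
Let $D$, $t_*>0$, $M_0$ and $\eb>0$ be given, and let $T=t_*/\nu$. There are $\eb_0>0$ and a linear control on $[0,T]$ such that every $\eb_0$-trajectory with $\|P(0)\|\le M_0$ satisfies
$$
\|P(T)-e^{t_*\Dx-D}P(0)\|\le\eb.
$$
Moreover, assertion 1) of Proposition \ref{Prop1.av} holds with $e^{-D}$ in place of $e^{-TD}$.
\end{corollary}
\begin{proof}
We apply Proposition \ref{Prop1.av} with a small accuracy $\vartheta$, the damping $D/T$, and the binomial measure with $\hat\mu(\zeta)=\prod_j\cos^{2N}(\zeta_j/2)$. For large $N$ we have $|\hat\mu(\zeta)|\le\vartheta$ when $\vartheta\le|\zeta|\le3$. So Lemma \ref{Lem1.tr} gives $|b_\mu(z,z,\phi)|\le C\vartheta\|z\|^2\|\phi\|_{H^3}$.

Let $y(t)=e^{t(\nu\Dx-D/T)}P(0)$. Using solutions of the adjoint linear equation in \eqref{1.W}, we get $\|z(t)-y(t)\|_{H^{-5}}\le C\vartheta$ for all $t$. Also, $y$ is bounded in $C^1([T/2,T],H^5)$.

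Let $t_0$ be small. By \eqref{1.E}, there is $s\in[T-t_0,T]$ with $\|z(s)\|_{H^1}^2\le C/t_0$. Then $\|z(s)-y(s)\|\le C\vartheta^{1/6}t_0^{-5/12}$ by interpolation. Since
$$
\|z(T)\|^2\le\|z(s)\|^2+2\vartheta,\qquad(z(T),y(T))\ge\|y(T)\|^2-C\vartheta,
$$
we obtain $\|z(T)-y(T)\|^2\le C(t_0+\vartheta^{1/6}t_0^{-5/12})$. We choose first $t_0$ and then $\vartheta$.
\end{proof}

All dampings used below are multiples of
$$
D_\omega=Q+R_{-\omega}QR_\omega,\qquad Q=\Pi(1-e_3\otimes e_3).
$$

\begin{lemma}\label{Lem1.D}
The lower eigenvalue of the symbol of $D_\omega$ on $\xi^\perp$ is
$$
d_\omega=2\bar\xi_3^2+(1-\bar\xi_3^2)\big(1-|\cos(\omega\cdot\bar\xi)|\big)\asymp\bar\xi_3^2+\dist(\omega\cdot\bar\xi,\pi\Z)^2.
$$
For $0<\alpha\le1$, the symbols satisfy $D_\omega\Pi e_3\cdot\Pi e_3\le Cd_\omega$ and
\begin{equation}\label{1.filt}
\big|e^{-\alpha^{-2}D_\omega}\Pi-e^{-\alpha^{-2}d_\omega}e_3\otimes e_3\big|\le C\alpha\,e^{-\alpha^{-2}d_\omega/2}.
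\end{equation}
\end{lemma}
\begin{proof}
On $\xi^\perp$ we have $D_\omega=2-q\otimes q-\tilde q\otimes\tilde q$, where $q=e_3-\bar\xi_3\bar\xi$ and $\tilde q=R_{-\omega}q$. The eigenvalues are $2-|q|^2(1\pm|\cos(\omega\cdot\bar\xi)|)$, and the upper one is at least $1$. The lower one has the eigenvector $q\pm\tilde q$, which after normalization equals $e_3+O(d_\omega^{1/2})$. Both estimates follow from the spectral decomposition.
\end{proof}

We shall use three values of $\omega$:
\begin{equation}\label{1.d}
d_{2e_2}\asymp\bar\xi_2^2+\bar\xi_3^2,\quad d_{2e_1}\asymp\bar\xi_1^2+\bar\xi_3^2,\quad d_{\pi e_1}\asymp\dist(\bar\xi_1,\Z)^2+\bar\xi_3^2.
\end{equation}
Thus $D_{2e_2}$ spares only the axis $e_1$, $D_{2e_1}$ spares only the axis $e_2$, and $D_{\pi e_1}$ spares both.

\section{The transfer of energy to a smaller scale}\label{s2}
In this section we construct a control which turns a thin shear layer into a rescaled copy of itself. The shapes which occur are the functions $\Psi_{j_1j_2j_3}(y)$ with Fourier transforms
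$$
\hat\Psi_{j_1j_2j_3}(k)=|k_1|\exp\Big(-j_1k_1^2-\frac{j_2k_2^2+j_3k_3^2}{k_1^2}\Big),\qquad j_i>0.
$$
Each of them is even in every variable and tends to zero at infinity together with its derivatives. As $\hat\Psi\ge0$, it has a unique and non-degenerate maximum at $y=0$. Integration in $k_2$ and $k_3$ shows that $\Psi(y)=\varrho^{-4}\Psi(y_1/\varrho,0,0)$ for some $\varrho=\varrho(y_2,y_3)\ge1$. Hence the largest shear is attained on the axis, and we put
\begin{equation}\label{2.s0}
\sigma_0:=\tfrac12\|\partial_1\Psi_{348}\|_{L^\infty}=\max_{y_1}\big(-\tfrac12\partial_1\Psi_{348}(y_1,0,0)\big)>0.
\end{equation}

For a large integer $L$, we set
$$
K=L^4,\quad\lambda=L^{200}=K^{50},\quad\alpha=(\lambda L)^{-1},\quad\nu=\lambda^{-3}.
$$
Let $O$ be the rotation $Ox=(x_2,x_1,-x_3)$, so that $O^2=1$. For $x^0\in\R^3$, define
$$
V(x)=\Psi_{224}(x_1,\alpha x_2,\alpha x_3)e_3,\qquad(\Cal Su)(x)=\lambda^{-1}Ou(x^0+\lambda^{-1}Ox).
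$$
Then $\|V\|\asymp\alpha^{-1}$, $\|V-\Pi V\|\le C$ and $\|\Cal Su\|=\lambda^{1/2}\|u\|$.

\begin{theorem}\label{Th2.main}
Let $\eta>0$ be small enough, and let $L$ be large enough depending on $\eta$. Then there are $\eb_0>0$ and $C_*$ with the following property. For every $P_0\in\Cal H\cap H^\infty$ with $\|P_0-V\|\le\eta/\alpha$, there are a point $x^0$ and a control on an interval $[0,T]$, with $T+|A|+\beta+1/\theta\le C_*$, such that

1) every $\eb_0$-trajectory starting from $P_0$ satisfies $\|\Cal SP(T)-V\|\le\eta/(2\alpha)$;

2) the solution operator of $\Dt y+\Pi A(t)y=\nu\Dx y$ over $[0,T]$ has norm at most $1/(4\lambda)$ in $\Cal H$.
\end{theorem}
\begin{proof}
In this proof $C$ and $c$ are absolute constants, and $o(1)$ refers to $L\to\infty$, uniformly in $P_0$. A quantity is called \emph{negligible} if it is $O(\lambda^{-100})$. This applies to any power of $\lambda$ multiplied by $e^{-cK^2}$.

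The control is a concatenation of five pieces, and time is counted from zero on each of them. The first, third and fifth pieces are given by Corollary \ref{Cor1.lin}. They realize, with negligible errors, the contractions
\begin{gather*}
\Phi_1=e^{\Dx-\alpha^{-2}D_{2e_2}},\qquad\Phi_2=e^{\lambda^{-2}\Dx-\alpha^{-2}D_{\pi e_1}},\\
\Phi_3=e^{\lambda^{-2}\Dx-\alpha^{-2}D_{2e_1}},
\end{gather*}
respectively. The second piece creates the seed and the fourth amplifies it. We take for $\eb_0$ the least of the values required by the five pieces.

The linear solution operator of each piece is a contractive multiplier. By \eqref{1.d}, $d_{2e_1}+d_{2e_2}\ge c$. So at every $\xi$ the symbol of the first or of the fifth piece is negligible, and 2) follows. We prove 1) in six steps.

{\it Step 1. The pump.} Let $X=\Phi_1P_0$ and $W=(\Phi_2X)_3$. We use the variables $y=(x_1,\alpha x_2,\alpha x_3)$ and the dual variables $k=(\xi_1,\xi'/\alpha)$. In these variables $P_0=\Psi_{224}e_3+O(\eta)$ in $L^2(dy)$. By \eqref{1.d}, the symbol of $\Phi_1$ is bounded by
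\begin{equation}\label{2.dom}
\exp\big(-|\xi|^2-c|k'|^2/|\xi|^2\big)\le\exp\big(-k_1^2/2-\sqrt{2c}\,|k'|\big).
\end{equation}
By Lemma \ref{Lem1.D}, as $L\to\infty$, the symbols of $\Phi_1\Pi$ and $\Phi_2\Pi$ converge for $k_1\ne0$ to
$$
e^{-k_1^2-2|k'|^2/k_1^2}\,e_3\otimes e_3\qquad\text{and}\qquad e^{-2k_3^2/k_1^2}\,e_3\otimes e_3.
$$
The Cauchy-Schwarz inequality and dominated convergence now give, for large $L$,
\begin{equation}\label{2.X}
\begin{gathered}
\int(1+|k|)^3|\hat X(\xi)|\,d\xi\le C,\qquad[\Phi_2X-We_3]\le C\alpha,\\
\|X_3-\Psi_{346}\|_{C^2_y}+\|W-\Psi_{348}\|_{C^2_y}\le C\eta.
\end{gathered}
\end{equation}
The part of $X$ with frequencies outside of $\Cal C_0=\{|\xi|\le K,\ |\bar\xi'|\le K\alpha\}$ is negligible.

If $\eta$ is small, $X_3$ attains its maximum at a single point $x^0$, whose $y$-coordinates are $O(\eta)$. We move the origin to $x^0$. Then \eqref{2.X} still holds, and
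\begin{equation}\label{2.max}
c\min\{|y|^2,1\}\le X_3(0)-X_3\le C|y|^2.
\end{equation}

{\it Step 2. The seed.} Fix a smooth $\psi_0$ with $0\le\psi_0'\le1$ which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. Put
$$
\rho=\lambda^{-3},\quad\theta=X_3(0)-\rho^2\ge c,\quad\psi(s)=\rho^2\psi_0\Big(\frac{s-\theta}{\rho^2}\Big),\quad\varphi=\psi(X_3).
$$
By \eqref{2.max}, $\varphi\ge0$ is supported in $\{|x|\le C\rho/\alpha\}$, and
\begin{equation}\label{2.m}
\|\varphi\|\le C\rho^{7/2}\alpha^{-1},\qquad m:=\lambda^{-4}\int\varphi\,dx\asymp\lambda^{-4}\rho^5\alpha^{-2}=L^2\lambda^{-17}.
\end{equation}

The second piece of the control is $\beta(t)\psi(u_3)e_3$ on a short interval $[0,t_0]$, with $\int\beta=\lambda^{-4}$. We compare $P$ with $\bar P(t)=X-\big(\int_0^t\beta\big)\Pi(\varphi e_3)$, which is bounded in $H^3$ by a constant $C_L$ depending only on $L$. Let $w=P-\bar P$. Since $\psi$ is monotone and $1$-Lipschitz,
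$$
-(\psi(P_3)-\psi(X_3),w_3)\le-(\psi(\bar P_3)-\psi(X_3),w_3)\le\lambda^{-4}\|\varphi\|\|w\|.
$$
The energy estimate for $w$ therefore reads
$$
\sup_t\|w\|^2\le\|w(0)\|^2+C_L(t_0+\eb_0)+2\lambda^{-8}\|\varphi\|\sup_t\|w\|.
$$
Here $\|w(0)\|$ is negligible. For small $t_0$ and $\eb_0$, depending only on $L$, we obtain
\begin{equation}\label{2.Y}
\|P(t_0)-X-Y\|\le CL\lambda^{-35/2},\qquad Y:=-\lambda^{-4}\Pi(\varphi e_3).
\end{equation}

{\it Step 3. Shaping the seed.} Next we apply $\Phi_2$. Let $\Cal C=\{|\bar\xi'|\le1/10\}$ and $U_0=1_{\Cal C}\Phi_2(X+Y)$. Define a scalar function $a_0$ by
\begin{equation}\label{2.a0}
\hat a_0(\xi)=-m\exp\Big(-\frac{\xi_2^2}{\lambda^2}-\frac{\frac{\pi^2}2\xi_1^2+2\xi_3^2}{\alpha^2\xi_2^2}\Big).
\end{equation}
Then $\|a_0\|\asymp m\alpha\lambda^{3/2}\asymp L\lambda^{-33/2}$.

Outside of $\Cal C$, the field $\Phi_2X$ is negligible and $d_{\pi e_1}\asymp\bar\xi_1^2+\bar\xi_3^2$. So $(1-1_{\Cal C})\Phi_2Y$ and $a_0$ are negligible outside of the set $\{|\xi|\le K\lambda,\ \bar\xi_1^2+\bar\xi_3^2\le K^2\alpha^2\}$. On this set $\lambda^{-4}\hat\varphi=m(1+O(KL/\lambda))$, and $-|\xi|^2/\lambda^2-\alpha^{-2}d_{\pi e_1}$ differs from the exponent in \eqref{2.a0} by $O(K^4\alpha^2)$. Together with \eqref{1.filt} and \eqref{2.Y}, this shows that at the end of the third piece
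\begin{equation}\label{2.init}
\|P-U_0-a_0e_3\|\le CK^{-1}\|a_0\|.
\end{equation}

{\it Step 4. The amplifier.} Let $N=\lambda^2K^{-6}$ and
$$
\gamma_1=(\pi,-\tfrac\pi2,0),\quad\gamma_2=(0,\pi,0),\quad\gamma_3=(0,0,\tfrac\pi2).
$$
Note that $\Gamma=\{\zeta:\ \gamma_j\cdot\zeta\in2\pi\Z\text{ for all }j\}$. Let $\mu$ be the law of $\frac\pi4e_2+\sum_j\iota_j\gamma_j$, where $\iota_1,\iota_2,\iota_3$ are independent sums of $2N$ independent symmetric variables with values $\pm\frac12$. Then $\omega_1\in\pi\Z$ on the support of $\mu$, and
\begin{equation}\label{2.mu}
\begin{gathered}
\hat\mu(\zeta)=e^{-i\pi\zeta_2/4}\prod_j\cos^{2N}(\gamma_j\cdot\zeta/2),\qquad|\hat\mu(\zeta)|\le e^{-cN\dist(\zeta,\Gamma)^2},\\
|\nabla\hat\mu|\le\int|\omega|\,d\mu\le C\lambda K^{-3}.
\end{gathered}
\end{equation}
The fourth piece of the control is given by Proposition \ref{Prop1.av} with this $\mu$ and with $D=\lambda^{3/2}D_{\pi e_1}$.

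To choose its duration $T_a$, put $\sigma(x_1)=-\frac12\partial_1W(x_1,0,0)$. By \eqref{2.s0} and \eqref{2.X}, there are $\sigma_*=\sigma_0+C\eta$ and an absolute constant $r_0$ such that
$$
\tfrac12\|\partial_1W\|_{L^\infty}\le\sigma_*-2\eta,\qquad\sigma(x_1)\le\sigma_0/2\ \text{ for }|x_1|\ge r_0,
$$
and $\sigma\ge\sigma_0-C\eta$ on a subinterval of $[-r_0,r_0]$ of length $\eta$. Hence
$$
\eta e^{(\sigma_0-C\eta)t}\le I(t):=\int_{-r_0}^{r_0}e^{t\sigma(x_1)}dx_1\le2r_0e^{\sigma_*t}.
$$
By continuity we can fix $T_a$ so that
\begin{equation}\label{2.T}
I(T_a)=(2\pi^3)^{1/2}L^3/m\asymp L\lambda^{17}.
\end{equation}
For small $\eta$ and large $L$, we have $16\log\lambda\le\sigma_0T_a\le18\log\lambda$. Let $\Cal E(t)=e^{\sigma_*t}\|a_0\|$. We now fix $\eta$ so small that $e^{C\eta T_a}\le L^{1/2}$, which is possible independently of $L$. Then
\begin{equation}\label{2.E}
\Cal E(T_a)\le\eta^{-1}e^{C\eta T_a}I(T_a)\|a_0\|\le L^3\lambda^{1/2}.
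\end{equation}

The approximate solution on $[0,T_a]$ is $\bar u=U+v$, where
$$
U(t)=e^{t(\nu\Dx-D)}U_0,\qquad a(t)=e^{t\sigma(x_1)}a_0,\qquad v=\Pi(1_{\Cal B}a\,e_3),
$$
and $\Cal B=\{|\xi_1|\le K,\ |\xi_3|\le K,\ \lambda/K\le|\xi_2|\le\lambda K\}$. It is bounded in $C^1([0,T_a],H^3)$ by a constant depending only on $L$.

The pump $U$ is almost frozen. Indeed, let $U^\sharp(t)=e^{t(\nu\Dx-D)}1_{\Cal C_0}\Phi_2X$. We have $[\Phi_2Y]\le Cm\lambda^4$, and the spectral theorem gives
$$
\big|(e^{-tD}-1)e^{-\alpha^{-2}D_{\pi e_1}}\big|\le\alpha\lambda^{3/4}t^{1/2}.
$$
So \eqref{2.X} yields
\begin{equation}\label{2.U}
[U-U^\sharp]\le\lambda^{-12},\qquad[U^\sharp-We_3]\le\lambda^{-1/5}.
\end{equation}

Formula \eqref{2.a0} gives
$$
\|\partial_1a_0\|+\|\partial_3a_0\|\le C\|a_0\|,\qquad\|x_2a_0\|+\|x_3a_0\|\le CL\|a_0\|.
$$
It also shows that the part of $a_0$ with $|\xi_2|\notin[\lambda/K,\lambda K]$ has norm at most $CK^{-1}\|a_0\|$. The function $\sigma$ depends only on $x_1$ and is bounded in $C^1$, while $|\partial_j\partial_1W|\le C\alpha$ for $j=2,3$. Hence $\|v\|\le\|a\|\le\Cal E$, and
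\begin{equation}\label{2.a}
\begin{gathered}
\|(1-1_{\Cal B})a\|+\|(1-1_{\Cal B})(\sigma a)\|\le CK^{-1}(1+t)\Cal E,\\
\|(\sigma+\tfrac12\partial_1W)a\|\le C\alpha L\Cal E.
\end{gathered}
\end{equation}
The modes of $v$ have directions $\pm e_2+O(K^2/\lambda)$. By Lemma \ref{Lem1.D} and the definition of $\Cal B$,
\begin{equation}\label{2.v}
(Dv,v)\le CK^{-21}\Cal E^2,\quad\nu\|\Dx v\|\le CK^{-48}\Cal E,\quad[v]\le CK^{7/2}\lambda^2.
\end{equation}
The last bound uses $|\Cal B|\le CK^3\lambda$ and \eqref{2.E}.

{\it Step 5. Stability of the amplifier.} Put $\vartheta=K^4/\lambda$. By \eqref{2.mu}, $\hat\mu(\zeta)=O(e^{-cK^2})$ unless $\dist(\zeta,\Gamma)\le\vartheta$. Let $\phi,w\in\Cal H\cap H^1$. We estimate the interactions one by one.

(a) \emph{The pump with itself.} For two modes in $\Cal C$, the vector $n_1+n_2$ lies within $1/4$ of $\{0,\pm2e_1\}\subset\Gamma$. Every unit vector is at distance at least $1$ from $\Gamma$. So $\dist(\zeta,\Gamma)\ge3/4$, and $|b_\mu(U,U,\phi)|\le C\lambda^{-100}\|\phi\|$.

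(b) \emph{The small layer with itself and with the error.} We claim that
\begin{equation}\label{2.vv}
\begin{gathered}
|b_\mu(v,v,\phi)|\le K^{-7}\|v\|\|\phi\|,\\
|b_\mu(w,v,w)|\le K^{-7}\|w\|^2+\tfrac12(Dw,w).
\end{gathered}
\end{equation}
Write $b_\mu(w,v,w)=-b_\mu(w,w,v)$ and use the symmetrized kernel in both forms. By part 1) of Lemma \ref{Lem1.tr}, the triads with $\dist(\zeta,\Gamma)>\vartheta$ are negligible.

Let $\dist(\zeta,\Gamma\setminus\{0\})\le\vartheta$. By part 3), $\mathsf c\le CK^5$, and one mode of $\phi$ or $w$ lies in the set $\{|\bar\xi'|\le C\vartheta,\ |\xi|\le CK^5\}$. This set has measure at most $CK^{23}\lambda^{-2}$. We estimate this mode in $L^1$, using the Cauchy-Schwarz inequality. The resulting contributions are $\|v\|\|\phi\|$ and $\|w\|^2$, multiplied by at most
$$
CK^5\cdot K^{23/2}\lambda^{-1}\|v\|\le CK^{-31/4},
$$
where we have used \eqref{2.E}.

Finally, let $|\zeta|\le\vartheta$. By part 2), such triads do not occur in $b_\mu(v,v,\phi)$. In $b_\mu(w,w,v)$, both modes of $w$ then satisfy $|\bar\xi_2|=\frac12+O(\vartheta)$, where $d_{\pi e_1}\ge c$. So their contribution is at most
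$$
C\vartheta[v]\lambda^{-3/2}(Dw,w)\le CK^{-35/2}(Dw,w).
$$
This proves \eqref{2.vv}.

(c) \emph{The pump with the small layer.} We claim that
\begin{equation}\label{2.Uv}
\big|b_\mu(U,v,\phi)+b_\mu(v,U,\phi)-\tfrac12(\partial_1W\,1_{\Cal B}a,\phi_3)\big|\le CK^{-1}\Cal E\|\phi\|.
\end{equation}
By \eqref{2.U}, we may replace $U$ by $U^\sharp$. Then the mode of the pump has direction $\pm e_1+O(K\alpha)$ and frequency of length at most $K$. Hence the directions $n,n'$ of the modes of $v$ and $\phi$ are $\pm e_2+O(K^2/\lambda)$.

If these two signs are opposite, $\zeta$ is close to $\pm e_1$ and $\hat\mu(\zeta)$ is negligible. If both signs equal $s$, then $\zeta=\pm e_1+2se_2+O(K^2/\lambda)$, and \eqref{2.mu} gives
$$
\hat\mu(\zeta)=-is+O(K^{-1}).
$$
The kernel of $b_\mu(U^\sharp,v,\phi)$ contains the dot product of the amplitudes of $v$ and $\phi$, which is $O(K^4\lambda^{-2})$ by \eqref{1.hh}. So this form is bounded by $CK^5\lambda^{-1}\Cal E\|\phi\|$.

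In $b_\mu(v,U^\sharp,\phi)$, we replace $\hat\mu$ by $-is$, the projectors $E_n$ and $E_{n'}$ by $E_{se_2}$, and $U^\sharp$ by $We_3$. We also drop the term with $\partial_3W=O(\alpha)$. The total error is $O(K^{-1}\Cal E\|\phi\|)$. Since
$$
E_{se_2}e_3=\tfrac12(e_3+ise_1),\qquad e_3\cdot E_{se_2}\phi=\tfrac12(\phi_3-is\phi_1),
$$
what remains is
$$
\sum_{s=\pm1}(-is)\int\frac{is}2(1_{\Cal B}a)\,\partial_1W\,\frac{\phi_3-is\phi_1}2\,dx=\frac12(\partial_1W\,1_{\Cal B}a,\phi_3).
$$
This proves \eqref{2.Uv}.

(d) \emph{The pump with the error.} Let $\omega$ belong to the support of $\mu$. As $\omega_1\in\pi\Z$, the symbol of $R_\omega$ equals $\pm1+O(|\omega|K\alpha)$ on $\Cal C_0$. By \eqref{2.mu} and \eqref{2.U}, it follows that $\Nx R_\omega U$ differs in $L^\infty$ from $\pm\partial_1W\,e_3\otimes e_1$ by a quantity whose $\mu$-average is $o(1)$. The symmetric part of $e_3\otimes e_1$ has norm $\frac12$. Therefore
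\begin{equation}\label{2.wUw}
|b_\mu(w,U,w)|\le\big(\sigma_*-2\eta+o(1)\big)\|w\|^2.
\end{equation}

We now combine these estimates. Since $(\Dt v,\phi)=(1_{\Cal B}(\sigma a),\phi_3)$, it follows from (a)--(c), \eqref{2.a} and \eqref{2.v} that the residual
$$
\Cal R(\phi):=(\Dt v-\nu\Dx v,\phi)+b_\mu(\bar u,\bar u,\phi)
$$
satisfies $|\Cal R(\phi)|\le CK^{-1}T_a\Cal E\|\phi\|$. Let $z$ be the function from Proposition \ref{Prop1.av}, and let $w=z-\bar u$. We use \eqref{1.E} and \eqref{1.W} with $\phi=\bar u$, together with the identity
$$
b_\mu(z,z,\bar u)=-b_\mu(w,\bar u,w)-b_\mu(\bar u,\bar u,w).
$$
If the accuracy in that proposition is high enough, we obtain
$$
\tfrac12\|w\|^2\big|_0^t\le\lambda^{-100}-\int_0^t\big(\Cal R(w)+(Dv,w)+(Dw,w)+b_\mu(w,\bar u,w)\big).
$$
We have $|(Dv,w)|\le\frac12(Dv,v)+\frac12(Dw,w)$. Also $\|w(0)\|\le CK^{-1}\|a_0\|$, by \eqref{2.init} and \eqref{2.a}. So \eqref{2.v}, \eqref{2.vv} and \eqref{2.wUw} give
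$$
\|w(t)\|^2\le CK^{-2}\|a_0\|^2+\int_0^t\big(2\sigma_*\|w\|^2+C\eta^{-1}K^{-2}T_a^2\Cal E^2\big).
$$
By the Gronwall inequality, for large $L$,
\begin{equation}\label{2.w}
\|w(T_a)\|\le C\eta^{-1/2}K^{-1}T_a^{3/2}\Cal E(T_a)\le L^{-3}\Cal E(T_a)\le\lambda^{1/2}.
\end{equation}

{\it Step 6. The new pump.} The last piece applies $\Phi_3$ to $U+v+w$ at time $T_a$. The field $\Phi_3U$ is negligible, since $d_{2e_1}\ge c$ on $\Cal C$. Let $\tilde a$ equal $a(T_a)$ for $|x_1|\le r_0$ and zero otherwise. Then
$$
\|a(T_a)-\tilde a\|\le e^{\sigma_0T_a/2}\|a_0\|\le\lambda^{-8}\Cal E(T_a).
$$
With \eqref{2.a} and \eqref{2.w}, this shows that the final state satisfies
\begin{equation}\label{2.fin}
\|P(T)-\Phi_3\Pi(\tilde ae_3)\|\le C\lambda^{1/2}.
\end{equation}

We invert the Fourier transform \eqref{2.a0} in $\xi_1$ and use \eqref{2.T}. In the new variables $k=(\xi_2/\lambda,L\xi_1,L\xi_3)$, the Fourier transform of $\tilde a$ is
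$$
-L^2|k_1|e^{-k_1^2-2k_3^2/k_1^2}\cdot\frac1{I(T_a)}\int_{-r_0}^{r_0}\exp\Big(T_a\sigma(x_1)-\frac{k_1^2x_1^2}{2\pi^2L^2}-\frac{ik_2x_1}L\Big)dx_1.
$$
The last factor, including $1/I(T_a)$, is bounded by $1$ and tends to $1$ for every $k$, uniformly in $\sigma$. As in Step 1, the symbol of $\Phi_3\Pi$ is bounded by the right-hand side of \eqref{2.dom} and tends to $e^{-k_1^2-2|k'|^2/k_1^2}e_3\otimes e_3$. So the Fourier transform of $\Phi_3\Pi(\tilde ae_3)$ equals $-L^2(\hat\Psi_{224}(k)e_3+o(1))$ in $L^2(dk)$. Together with \eqref{2.fin}, this gives
$$
\big\|P(T)+\lambda\Psi_{224}(\lambda x_2,x_1/L,x_3/L)e_3\big\|=o(1)L\lambda^{1/2}.
$$
Applying $\Cal S$, we get $\|\Cal SP(T)-V\|=o(1)/\alpha$, which proves 1).

Apart from the position of the origin, the only data which depend on $P_0$ are $\theta\ge c$ and $T_a$. The latter lies in a fixed compact interval. Hence $\eb_0$ and $C_*$ can be chosen independently of $P_0$.
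\end{proof}

\section{The case of the whole space}\label{s3}
We now fix $\eta$, $L$, $\eb_0$ and $C_*$ as in Theorem \ref{Th2.main}, and let the constants $C$ depend on them. We may assume that $\eta/\alpha\le\|V\|/2$ and $\|V-\Pi V\|\le\eta/(2\alpha)$.

Let $f$ be smooth and satisfy \eqref{0.f3}. For $u_0\in\Cal H\cap H^\infty$, the standard local theory gives a unique maximal solution, which is smooth with values in $H^\infty$. By the monotonicity of $f$,
\begin{equation}\label{3.H1}
\frac d{dt}\|\Nx u\|^2+\nu\|\Dx u\|^2\le C\|\Nx u\|^6,
\end{equation}
where $C$ depends only on $\nu$. A bound in $H^1$ gives $u\in L^4(L^\infty)$, and this allows us to propagate all higher norms. So, if the life span of the solution is finite, $\|\Nx u(t)\|$ tends to infinity at its end.

A control is not an admissible nonlinearity, because it is linear rather than cubic near $u=0$. We first correct this.

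\begin{lemma}\label{Lem3.cut}
Let $f_0$ be a control from Theorem \ref{Th2.main}, and let $0<\delta\le1/C_*$. There is a smooth function $f^\delta(t,u)$ of the form \eqref{0.form} which is monotone in $u$ and vanishes for $|u|\le\delta$ and for $t$ near $0$ and $T$. The difference $h=f^\delta-f_0$ satisfies
\begin{equation}\label{3.h}
|h(t,u)-h(t,v)|\le C\min\{|u-v|,\delta\},
\end{equation}
where $C$ is independent of $\delta$.
\end{lemma}
\begin{proof}
Write $Au=Su+\mathbf a\times u$ with $S=S^*\ge0$. Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Let $\Theta$ be smooth, with $\Theta=0$ on $[0,1]$, $\Theta''>0$ on $(1,4)$ and $\Theta''=0$ on $[4,\infty)$. With $\chi_\delta=\chi(|u|/\delta)$, put
$$
f^\delta=\beta\psi(u_3)e_3+\chi_\delta\,\mathbf a\times u+\nabla_u\Big(\tfrac12\chi_\delta\,Su\cdot u+\Lambda(t)\delta^2\Theta(|u|/\delta)\Big).
$$
Here $\Lambda\ge0$ is smooth, vanishes near $0$ and $T$, and equals its maximum on the support of $A$.

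The terms in the Jacobian of $f^\delta$ which contain derivatives of $\chi_\delta$ are bounded by $C|A|$ and supported in $2\delta\le|u|\le3\delta$. In this region the Hessian of $\delta^2\Theta(|u|/\delta)$ is uniformly positive. So a large maximum of $\Lambda$, depending only on $C_*$, makes the potential convex and $f^\delta$ monotone. Finally, $|h|\le C\delta$ and $|h'_u|\le C$.
\end{proof}

The drag $f^\delta$ cannot remove the parts of the flow where $|u|\le\delta$. In rescaled variables their energy grows from cycle to cycle, so they cannot be treated as an error in $L^2$. We therefore collect them in a separate solution with a small gradient. We say that $u_0$ is \emph{prepared} if
\begin{equation}\label{3.prep}
u_0=P_0+G_0,\quad\|P_0-V\|\le\eta/\alpha,\quad\|P_0\|_{L^q}\le M_1,\quad\|\Nx G_0\|\le\gamma,
\end{equation}
with $P_0,G_0\in\Cal H\cap H^\infty$.

\begin{proposition}\label{Prop3.cycle}
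There is $q\in(\frac32,2)$ such that, for all large $M_1$ and all small $\gamma>0$, one can find $\delta>0$ and $\kappa_0>0$ with the following property. Let $0<\kappa\le\kappa_0$ and let $u_0$ be prepared. Let $f_0$, $T$ and $x^0$ correspond to $P_0$ by Theorem \ref{Th2.main}, and let $f=\kappa|u|^2u+f^\delta$. If the solution $u$ with data $u_0$ exists on $[0,T]$, then $\Cal Su(T)$ is prepared.
\end{proposition}
\begin{proof}
We assume that $\kappa,\gamma\le1$. The constants $C$ below do not depend on $q$, $M_1$, $\gamma$, $\delta$ or $\kappa$.

{\it Step 1. Energy estimates.} Let $G$ be the solution of the same equation with data $G_0$. If $\gamma$ is small, then \eqref{3.H1} and Agmon's inequality show that $G$ exists on $[0,T]$ and
\begin{equation}\label{3.G}
\|\Nx G(t)\|\le2\gamma,\qquad\int_0^T\|G\|_{L^\infty}^2\,dt\le C\gamma^2.
\end{equation}
Put $P=u-G$. We have $(f(t,u)-f(t,G))\cdot P\ge\frac\kappa4|P|^4$. The inertial terms contribute at most $\|G\|_{L^\infty}\|P\|\|\Nx P\|$ to the energy balance of $P$. Hence
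\begin{equation}\label{3.P}
\sup_t\|P\|^2+\int_0^T\big(\|\Nx P\|^2+\kappa\|P\|_{L^4}^4\big)\,dt\le C.
\end{equation}
The function $P$ solves the equation of Definition \ref{Def1} with $\Cal F=-\Pi\sum_j\Cal F_j$, where
\begin{align*}
\Cal F_1&=(G,\Nx)P+(P,\Nx)G,&\Cal F_2&=\kappa(|u|^2u-|G|^2G),\\
\Cal F_3&=\beta\big(\psi(u_3)-\psi(G_3)-\psi(P_3)\big)e_3,&\Cal F_4&=h(t,u)-h(t,G).
\end{align*}
Since $\psi$ is Lipschitz and vanishes on $(-\infty,\theta]$, we have
\begin{equation}\label{3.F}
|\psi(P_3)|\le C|P|^2,\quad|\Cal F_3|\le C|P||G|,\quad|\Cal F_2|\le C\kappa(|P|^3+|G|^2|P|).
\end{equation}

{\it Step 2. The estimate in $L^q$.} Let $\Cal U(t,s)$ be the solution operator of $\Dt y+\Pi A(t)y=\nu\Dx y$. It is the product of the heat semigroup and an operator which is bounded by $C$ in $L^p$ for $\frac43\le p\le2$. By assertion 2) of Theorem \ref{Th2.main} and the Riesz-Thorin theorem, we can fix $q\in(\frac32,2)$ so close to $2$ that
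\begin{equation}\label{3.contr}
\|\Cal U(T,0)\Pi\|_{L^q\to L^q}\le1/(2\lambda).
\end{equation}
Write $P(t)=\Cal U(t,0)P_0+P'(t)+P''(t)$. Here $P''$ is the Duhamel integral of $-\Pi\Cal F_4$, and $P'$ is that of
$$
-\Pi\big((P,\Nx)P+\beta\psi(P_3)e_3+\Cal F_1+\Cal F_2+\Cal F_3\big).
$$
By \eqref{3.G}--\eqref{3.F} and the embedding $\dot H^1\subset L^6$, the expression in the brackets is bounded in $L^1(L^{3/2})+L^{4/3}(L^{4/3})$. The second space is needed only for $\kappa|P|^3$. The heat semigroup maps $L^{4/3}$ to $L^{3/2}$ with norm $Ct^{-1/8}$, so $\|P'(t)\|_{L^{3/2}}\le C$.

Since $|\Cal F_4|\le C|P|$, the function $P''$ is bounded in $L^2$, and so is $P'$. Thus
\begin{equation}\label{3.P'}
\|P'(t)\|_{L^q}\le C.
\end{equation}
Moreover, $\Cal F_4$ is the product of $P$ with a bounded matrix. So the above splitting is a linear Volterra equation for $P$, which is uniquely solvable both in $L^2$ and in $L^2\cap L^q$. It gives $\|P(t)\|_{L^q}\le C(1+M_1)$. Now \eqref{3.h} and the energy estimate for $P''$ yield
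\begin{equation}\label{3.small}
\|\Cal F_4\|_{L^2(L^2)}+\|P''(T)\|_{H^1}\le C\delta^{1-q/2}(1+M_1)^{q/2}.
\end{equation}

{\it Step 3. The new splitting.} By \eqref{3.G}--\eqref{3.F},
$$
\|\Cal F_1\|_{L^2(H^{-1})}+\|\Cal F_3\|_{L^2(L^2)}\le C\gamma,\qquad\|\Cal F_2\|_{L^1(H^{-3})}\le C\kappa^{1/4},
$$
and $(\Cal F_2,P)\ge0$. Together with \eqref{3.P} and \eqref{3.small}, this shows that $P$ is an $\eb_0$-trajectory of $f_0$, provided that $\gamma$, $\kappa_0$ and $\delta$ are small. Theorem \ref{Th2.main} then gives $\|\Cal SP(T)-V\|\le\eta/(2\alpha)$.

We split $\Cal Su(T)=P_1+G_1$, where
$$
P_1=\Cal S\big(P(T)-P''(T)\big),\qquad G_1=\Cal S\big(G(T)+P''(T)\big).
$$
The map $\Cal S$ multiplies the $L^q$-norm by $\lambda^{3/q-1}\le\lambda$ and the $L^2$-norm of the gradient by $\lambda^{-1/2}$. By \eqref{3.contr} and \eqref{3.P'}, we get $\|P_1\|_{L^q}\le\frac12M_1+C\le M_1$ if $M_1$ is large. Also
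\begin{gather*}
\|P_1-V\|\le\eta/(2\alpha)+\lambda^{1/2}\|P''(T)\|,\\
\|\Nx G_1\|\le\lambda^{-1/2}\big(2\gamma+\|P''(T)\|_{H^1}\big).
\end{gather*}
We choose $\delta$ last. By \eqref{3.small}, the remaining two conditions in \eqref{3.prep} then hold as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th0.main} for $\Omega=\R^3$]
Fix a divergence free $u_0\in C_0^\infty$ with $\|u_0-V\|\le\eta/\alpha$, and take $M_1\ge\|u_0\|_{L^q}$. Then $u_0$ is prepared, with $G_0=0$. In \eqref{3.prep} we always have $(P_0,V)\ge\frac12\|V\|^2$, and $V\in\dot H^{-1}$. So, if $\gamma$ is small, every prepared field satisfies $\|\Nx u_0\|\ge c$.

We construct $f$ and $u$ by induction, starting from $t_0=0$ and $x_0=0$. Suppose that they are defined up to a time $t_n$ and that
$$
u_n(x):=\lambda^{-n}O^nu(t_n,x_n+\lambda^{-n}O^nx)
$$
is prepared. Let $f_n^\delta$ and $T_n$ be the function and the time which Proposition \ref{Prop3.cycle} associates with $u_n$. Put $t_{n+1}=t_n+\lambda^{-2n}T_n$ and, for $t\in[t_n,t_{n+1}]$,
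\begin{equation}\label{3.f}
f(t,u)=\kappa|u|^2u+\lambda^{3n}O^nf_n^\delta\big(\lambda^{2n}(t-t_n),\lambda^{-n}O^nu\big).
\end{equation}
If the solution blows up on this interval, we stop and set $t_\infty=t_{n+1}$. Otherwise, by scaling invariance and Proposition \ref{Prop3.cycle}, $u_{n+1}$ is prepared for a suitable point $x_{n+1}$. If the process never stops, then $t_n\to t_\infty<\infty$ and $\|\Nx u(t_n)\|\ge c\lambda^{n/2}$. In both cases the life span of $u$ is at most $t_\infty$.

Put $f=\kappa|u|^2u$ outside of $[0,t_\infty)$. The second term in \eqref{3.f} vanishes for $t$ near $t_n$ and $t_{n+1}$, and also for $|u|\le\delta\lambda^n$. Hence $f$ is smooth everywhere, including $t=t_\infty$. This term is monotone. Its Jacobian is bounded by $C\lambda^{2n}$, and thus by $C\delta^{-2}|u|^2$. So \eqref{0.f3} and \eqref{0.form} hold.

Replacing $u$ by $\nu^{-1}u(t/\nu,x)$ makes the viscosity equal to one and only changes the constants $\kappa_0$ and $C$. The scaling $u\mapsto\Lambda u(\Lambda^2t,\Lambda x)$ preserves \eqref{0.f3} and makes $t_\infty<1$ for large $\Lambda$. Finally, we extend $f$ periodically from $[0,1]$.
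\end{proof}

\section{The case of Dirichlet boundary conditions}\label{s4}
It remains to transfer the singularity to a bounded domain. Let $u$ be the solution of \eqref{0.BF} in $\R^3$ constructed above, and let $T_*$ be its life span. We shall cut it off in a region where it stays regular. To find such a region, we combine the interior estimate of \cite{KZ,SZ} with a choice of scales in the spirit of \cite{CKN}.

\begin{lemma}\label{Lem4}
There is $R$ such that, with $\Cal O=\{|x|>R+1\}$,
$$
u\in L^\infty(0,T_*;H^1(\Cal O))\cap L^2(0,T_*;H^2(\Cal O)).
$$
\end{lemma}
\begin{proof}
By the energy estimate, $\Nx u\in L^2$ and $u\in L^4$ in space and time. Hence
\begin{equation}\label{4.p}
\Nx p=(\Pi-1)\big((u,\Nx)u+f(t,u)\big)
\end{equation}
belongs to $L^{4/3}$. So $e:=|\Nx u|^2+|u|^4+|\Nx p|^{4/3}$ is integrable on $(0,T_*)\times\R^3$.

Let $\chi$ be a cut-off function supported in a set $S$, with $|\Nx\chi|^2+|\Nx^2\chi|\le Cd^{-2}$. We differentiate the equation in $x_i$, test it with $\chi^2\partial_iu$ and sum over $i$. After two integrations by parts, the pressure term becomes
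$$
(\Dx p,\Nx\chi^2\cdot u)+\sum_i(\partial_ip,\partial_i\Nx\chi^2\cdot u).
$$
We have $|\Dx p|\le|\Nx u|^2+C|u|^2|\Nx u|$. So this term and the transport term are together bounded by
$$
\kappa\int\chi^2|u|^2|\Nx u|^2dx+Cd^{-2}\int_Se\,dx,
$$
and the first summand is absorbed by the drag. For the stretching term we use
$$
\int\chi^2|\Nx u|^3dx\le\|\Nx u\|_{L^2(S)}\|\chi\Nx u\|_{L^4}^2\le\tfrac12\|\Nx(\chi\Nx u)\|^2+C\|\Nx u\|_{L^2(S)}^6.
$$
This leads to
\begin{equation}\label{4.loc}
\frac d{dt}\|\chi\Nx u\|^2+\|\Nx(\chi\Nx u)\|^2\le C\big(d^{-2}+\|\Nx u\|_{L^2(S)}^4\big)\int_Se\,dx.
\end{equation}

Let $\eb>0$, and consider the finite measure $\mathfrak m(I)=\int_0^{T_*}\int_{|x|\in I}e\,dx\,dt$ on the half-line. By the weak type inequality for the maximal function, there is a large $R$ such that
$$
\mathfrak m([R,R+d])\le\eb d\ \text{ for all }d>0,\qquad\mathfrak m([R,\infty))\le\eb,
$$
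and $u_0=0$ for $|x|\ge R$.

For $j\ge1$, take radial cut-off functions $\chi_j$ which equal one for $2^{-j}\le|x|-R\le2^{1-j}$ and are supported in $S_j=\{2^{-j-1}\le|x|-R\le2^{2-j}\}$. Let $\chi_0$ equal one on $\Cal O$ and be supported in $S_0=\{|x|\ge R+\frac12\}$. Then \eqref{4.loc} holds for $\chi_j$ with $d=2^{-j}$.

The function $y(t)=\sup_j2^{-j}\|\chi_j\Nx u(t)\|^2$ is continuous on $[0,T_*)$, and $y(0)=0$. Each $S_j$ is covered by the sets $\{\chi_i=1\}$ with $|i-j|\le1$, so $\|\Nx u\|_{L^2(S_j)}^2\le C2^jy$. Integrating \eqref{4.loc}, we find
$$
y(t)\le C\eb\big(1+\sup_{s\le t}y(s)^2\big).
$$
For small $\eb$, continuity gives $y\le1$ on $[0,T_*)$. Now \eqref{4.loc} with $\chi=\chi_0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th0.main} for bounded $\Omega$]
By Lemma \ref{Lem4}, the field $(u,\Nx)u+f(t,u)$ belongs to $L^2(0,T_*;L^2(\Cal O))$. It also belongs to $L^2(0,T_*;L^1(\R^3))$, because $\|u\|_{L^3}^3\le\|u\|\|u\|_{L^4}^2$. The kernel of $\Pi-1$ is bounded away from the diagonal. So, in the shell $\Sigma=\{R+2<|x|<R+3\}$, formula \eqref{4.p} and the equation give
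$$
\Nx p,\ \Dt u\in L^2(0,T_*;L^2(\Sigma)).
$$
We normalize $p$ to have zero mean in $\Sigma$.

Let $\chi\in C_0^\infty(\{|x|<R+3\})$ equal one in a neighbourhood of $\{|x|\le R+2\}$. Let $B$ be the Bogovskii operator in a slightly smaller shell which contains the support of $\Nx\chi$, see \cite{Galdi}. It is a right inverse of the divergence on functions with zero mean. It preserves $C_0^\infty$ and maps $H^k_0$ to $H_0^{k+1}$. Put
$$
\tilde u=\chi u-B(\Nx\chi\cdot u),\qquad\tilde p=\chi p.
$$
Then $\tilde u$ is smooth for $t<T_*$, divergence free and supported in $\{|x|\le R+3\}$.

Define $g$ by inserting $(\tilde u,\tilde p)$ into \eqref{0.BF} for $0\le t<T_*$, and put $g=0$ at other times. This force vanishes outside of $\Sigma$. In $\Sigma$, the field $\tilde u$ belongs to $L^\infty(H^1)\cap L^2(H^2)\cap H^1(L^2)$, and $\tilde p\in L^2(H^1)$. So every term of the equation is square integrable there, and $g\in L^2(\R,L^2)$.

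Moreover, $\tilde u=u$ for $|x|\le R+2$, while $\Nx u$ stays bounded in $L^2(\Cal O)$. Hence $\|\Nx\tilde u(t)\|\to\infty$ as $t\to T_*$. A translation and the scaling $u\mapsto\Lambda u(\Lambda^2t,\Lambda x)$ with large $\Lambda$ place the support of $\tilde u$ inside $\Omega$. As before, we extend $f$ periodically after this scaling. The theorem is proved.
\end{proof}

\begin{remark}
The solution in a bounded domain vanishes near the boundary, so it can be tested with $-\Dx u$ as in \eqref{0.ens}. For $g\in L^2(\R,L^2(\Omega))$, this shows that a singularity of this kind is impossible if $r>3$, or if $r=3$ and $\kappa>\frac14$. Thus the exponent in Theorem \ref{Th0.main} cannot be increased. Our value of $\kappa_0$ is very small, and we do not know the actual threshold for $\kappa$.
\end{remark}

\end{document}
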